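\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}\,}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\KK{\mathcal{K}}
\def\FF{\mathcal{F}}
\def\TT{\mathcal{T}}
\def\i{\mathbf{i}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}

\begin{document}

\title{\bf $L_2$-Small Deviations for Weighted Stationary Processes via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Lifshits and Nazarov on logarithmic
$L_2$-small deviation asymptotics for weighted stationary Gaussian processes with
power-type spectrum. One argument covers discrete and continuous spectra, under the
original assumptions. It computes the Laplace transform asymptotically by dominated
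convergence and does not use the spectral theory of pseudo-differential operators.
\end{abstract}

\section{Introduction}

Let $X$ be a centered stationary Gaussian process and let $q\ge0$ be a summable weight
on a set $T\subset\R$. The $L_2$-small deviation problem asks for the rate of decay of
\[
   \P\Big(\int\limits_T q(t)|X(t)|^2dt\le\eps^2\Big),\qquad\text{as }\eps\to0.
\]
The history and applications of such problems can be found in the surveys \cite{LiSha,NP}.

For processes with power-type spectrum, the logarithmic asymptotics was found by
Lifshits and Nazarov \cite{LN}, following a work on sequences \cite{HLN}. Their proof
rests on the Birman--Solomyak asymptotics for pseudo-differential operators with
non-smooth weights \cite{BS}, on the accompanying estimates of lower order terms, and on
the singular value bounds of \cite{BKS}. The periodic case also requires cutting the
kernel into three parts and applying Poisson summation. For bounded weights with bounded
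support, eigenvalue asymptotics of this kind goes back to Widom \cite{Wid}. Softer proofs
of the Birman--Solomyak formula were given recently by Ponge \cite{Pon1,Pon2}; they concern
closed manifolds and start from the Weyl law for elliptic operators.

Our aim is to prove the results of \cite{LN} without this machinery. We work with
$\ln\det(I+z\KK)$, where $\KK$ is the covariance operator of $\sqrt q X$. This quantity is
subadditive both in the weight and in the spectrum, so the frequencies can be split at the
level $\delta z^{1/r}$, where $r$ is the decay exponent of the spectrum. The low frequencies
are negligible by the Taylor expansion of the exponential function. For the high ones, an
exact formula writes the log-determinant as an integral over frequencies, and one can pass
to the limit under the integral sign. No smoothing or localization of the weight is needed
for that.

The ingredients have classical sources. The Laplace transform has been used in this problem
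at least since Sytaya's work, see \cite{NP}. Subadditivity of the log-determinant is a case of
Rotfel'd's inequality \cite{Rot}. Unit cells and polynomial approximation on them are tools
of the Birman--Solomyak school, cf.\ \cite{BKS}. The high frequency limit is a form of the first
Szeg\H{o} theorem \cite{KMS}, and computing traces on modulated functions is familiar from the
method of coherent states, see e.g.\ \cite{Fra}. The factorization of $\KK$ and its
application to sequences are taken from \cite{HLN,LN}. What we contribute is their
combination in the proof of Lemma \ref{l:main}.

Section \ref{s:proc} treats periodic processes and processes with spectral density
simultaneously. The main results are Theorem \ref{t:real} (real processes;
\cite[Theorems 2.2 and 4.2]{LN}) and Theorem \ref{t:compl} (proper complex processes;
\cite[Theorems 2.4 and 4.3]{LN}). Section \ref{s:seq} deals with sequences
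\cite[Theorem 3.1]{LN}.

Apart from textbook facts, these theorems depend on a single quoted result, de Bruijn's
Tauberian theorem, which converts Laplace transforms into probabilities. It is stated in the
Appendix, together with a second Tauberian theorem that we use only to recover the
eigenvalue asymptotics of \cite{LN} in Remark \ref{r:eig}.

We write $e_u(t):=e^{\i ut}$, and $f\sim g$ means that $f/g\to1$. Scalar products are linear
in the first argument. The letters $C$ and $C_\delta$ denote constants that may change from
line to line; only $C_\delta$ may depend on the parameter $\delta$.

\section{Stationary processes with discrete or continuous spectra}
\label{s:proc}

\subsection{Spectral representations}

Let $\{X(t),t\in\R\}$ be a measurable centered mean-square continuous stationary process,
real or complex. We consider two cases.
\begin{itemize}
\item {\it Periodic case:} $X$ is $2\pi$-periodic, $T=[0,2\pi]$, and $\Gamma=\Z$ with the
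counting measure.
\item {\it Continuous case:} $X$ has a spectral density, and $T=\Gamma=\R$ with the Lebesgue
measure.
\end{itemize}
In both cases $T$ carries the Lebesgue measure, the measure on $\Gamma$ is denoted by $du$, and
\[
   \E X(s)\overline{X(t)}=\int\limits_\Gamma e^{\i u(s-t)}m(u)\,du
\]
with a non-negative $m\in L_1(\Gamma)$. Also in both cases, the Fourier transform
\[
   \FF f(u):=\frac1{\sqrt{2\pi}}\int\limits_T e^{-\i ut}f(t)\,dt
\]
is a unitary operator from $L_2(T)$ onto $L_2(\Gamma)$. For a non-negative $q\in L_1(T)$ put
\[
   q_j:=\int\limits_{T\cap[j,j+1)}q(t)\,dt,\qquad
   m_k:=\int\limits_{\Gamma\cap[k,k+1)}m(u)\,du,\qquad j,k\in\Z.
\]

\subsection{Covariance operators and their determinants}

In this subsection $q$ and $m$ are arbitrary non-negative summable functions. Let
$\TT:L_2(\Gamma)\to L_2(T)$ be the Hilbert--Schmidt operator with the kernel
$\sqrt{q(t)}\,e^{\i tu}\sqrt{m(u)}$. The covariance operator of $\sqrt qX$ is
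$\KK(q,m):=\TT\TT^*$. It has the kernel
\be\label{kernel}
   \sqrt{q(s)q(t)}\int\limits_\Gamma e^{\i u(s-t)}m(u)\,du,
\ee
the trace $\|q\|_1\|m\|_1$, and the quadratic form
\be\label{form}
   (\KK(q,m)f,f)=\int\limits_\Gamma m(u)\,|(f,\sqrt q\,e_u)|^2du.
\ee
For a non-negative trace class operator $A$ with eigenvalues $\lambda_n$, let
\[
   \Phi(A):=\ln\det(I+A)=\sum_n\ln(1+\lambda_n),\qquad F(q,m):=\Phi(\KK(q,m)).
\]

\begin{lem}\label{l:sub}
On non-negative trace class operators, $\Phi$ is non-decreasing and countably subadditive.
The function $F$ is non-decreasing and countably subadditive in each argument, and
$F(q,m)\le\|q\|_1\|m\|_1$.
\end{lem}

\begin{proof}
Monotonicity of $\Phi$ follows from the min-max principle, and clearly $\Phi(A)\le\tr A$.
For $A,B\ge0$ we have
\[
   \det(I+A+B)=\det(I+A)\,\det\big(I+B^{1/2}(I+A)^{-1}B^{1/2}\big).
\]
Since $B^{1/2}(I+A)^{-1}B^{1/2}\le B$, this gives $\Phi(A+B)\le\Phi(A)+\Phi(B)$. Therefore
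$\Phi(\sum_nA_n)\le\sum_{n\le N}\Phi(A_n)+\sum_{n>N}\tr A_n$, and we let $N\to\infty$.

By \eqref{form}, the operator $\TT\TT^*$ is countably additive in $m$. In the same way,
$\TT^*\TT$ is countably additive in $q$. These operators have the same non-zero eigenvalues,
so $F(q,m)=\Phi(\TT\TT^*)=\Phi(\TT^*\TT)$, and the claims on $F$ follow.
\end{proof}

\begin{lem}\label{l:cell}
We have
\[
   F(q,m)\le\sum_{j,k\in\Z}\ \sum_{n\ge0}\ln\Big(1+\frac{e\,q_jm_k}{n!}\Big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{l:sub} we may assume that $q$ vanishes outside $[j,j+1)$ and $m$ vanishes
outside $[k,k+1)$. Put $\varphi_n(t):=\sqrt{q(t)}\,e^{\i kt}(t-j)^n$, so that
$\|\varphi_n\|_2^2\le q_j$. Expanding $e^{\i(u-k)(t-j)}$, we get
\[
   \sqrt q\,e_u=e^{\i j(u-k)}\sum_{n\ge0}\frac{(\i(u-k))^n}{n!}\,\varphi_n .
\]
For $u\in[k,k+1)$ the Cauchy--Schwarz inequality gives
$|(f,\sqrt q\,e_u)|^2\le e\sum_n|(f,\varphi_n)|^2/n!$. In view of \eqref{form},
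\[
   \KK(q,m)\le\sum_{n\ge0}\frac{e\,m_k}{n!}\,(\,\cdot\,,\varphi_n)\,\varphi_n .
\]
The $n$-th term has rank at most one and trace at most $e\,q_jm_k/n!$. It remains to apply
Lemma \ref{l:sub}.
\end{proof}

\subsection{Determinant asymptotics}

We now impose the assumptions of \cite{LN}. For some $r>1$ and $M_\pm\ge0$ with $M_-+M_+>0$,
\be\label{decay}
   \lim_{u\to\pm\infty}|u|^rm(u)=M_\pm,
\ee
and the weight $q\in L_1(T)$, $q\ge0$, satisfies
\be\label{weight}
   \sum_{j\in\Z}q_j^{1/r}<\infty.
\ee
In the periodic case \eqref{weight} holds for every summable weight. We exclude the trivial
case $q=0$ a.e. Then the constant
\[
   J:=\frac{M_-^{1/r}+M_+^{1/r}}{2r\sin(\pi/r)}\int\limits_Tq(t)^{1/r}dt
\]
is positive, and it is finite by \eqref{weight} and H\"older's inequality. We will use the
integral
\be\label{euler}
   \int\limits_0^\infty\ln(1+cv^{-r})\,dv
   =c^{1/r}\int\limits_0^\infty\frac{r\,dv}{1+v^r}
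   =\frac{\pi\,c^{1/r}}{\sin(\pi/r)}\,,\qquad c\ge0.
\ee

\begin{lem}\label{l:main}
Under assumptions \eqref{decay} and \eqref{weight},
\[
   \ln\det\big(I+z\KK(q,m)\big)\sim rJ\,(2\pi z)^{1/r},\qquad\text{as }z\to+\infty.
\]
\end{lem}

\begin{proof}
Write $z=R^r$, so that the left-hand side is $F(q,R^rm)$. Fix $\delta>0$ and split $R^rm$ into
\[
   \ell_R(u):=R^rm(u)\,\mathbf 1_{\{|u|\le\delta R\}},\qquad
   h_R(u):=R^rm(u)\,\mathbf 1_{\{|u|>\delta R\}}.
\]
Throughout the proof $R$ is sufficiently large, depending on $\delta$.

\medskip
{\it Step 1: low frequencies.}
By \eqref{decay} and summability of $m$, we have $m_k\le C(1+|k|)^{-r}$ for all $k$. If
$[k,k+1)$ meets $[-\delta R,\delta R]$, then $1+|k|\le2\delta R$. Put $c_{jn}:=eCq_j/n!$.
Apply Lemma \ref{l:cell} and bound the sum over $k$ by an integral, using monotonicity:
\be\label{low}
\begin{split}
   \frac{F(q,\ell_R)}R
   &\le\frac2R\sum_{j,n}\ \sum_{1\le l\le2\delta R}\ln\big(1+c_{jn}(l/R)^{-r}\big)\\
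   &\le2\sum_{j,n}\int\limits_0^{2\delta}\ln(1+c_{jn}v^{-r})\,dv=:\omega(\delta).
\end{split}
\ee
Condition \eqref{weight} gives $\sum_{j,n}c_{jn}^{1/r}<\infty$. Hence, by \eqref{euler} and
dominated convergence, $\omega(\delta)\to0$ as $\delta\to0$.

\medskip
{\it Step 2: an exact formula.}
Let $g(x):=x^{-1}\ln(1+x)$, $g(0):=1$. This function is continuous on $[0,\infty)$, and
$0<g\le1$. Take non-negative $b\in L_1(T)$, $h\in L_1(\Gamma)$ and an orthonormal eigenbasis
$(\psi_n)$ of $\KK(b,h)$ with eigenvalues $\lambda_n$. By \eqref{form},
$\lambda_n=\int_\Gamma h(u)|(\psi_n,\sqrt b\,e_u)|^2du$. Multiplying by $g(\lambda_n)$ and
summing over $n$, we obtain
\[
   F(b,h)=\int\limits_\Gamma h(u)\,\big(g(\KK(b,h))\sqrt b\,e_u,\sqrt b\,e_u\big)\,du.
\]
Multiplication by $e_u$ is unitary, and \eqref{kernel} shows that
$e_{-u}\,\KK(b,h)\,e_u=\KK(b,h(u+\cdot))$ for $u\in\Gamma$. Therefore,
\be\label{exact}
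   F(b,h)=\int\limits_\Gamma h(u)\,\big(g(\KK(b,h(u+\cdot)))\sqrt b,\sqrt b\,\big)\,du.
\ee

\medskip
{\it Step 3: high frequencies.}
For $v\in\R$ put $u_R(v):=Rv$ in the continuous case and $u_R(v):=\lfloor Rv\rfloor$ in the
periodic case. In both cases $\int_\Gamma f(u)\,du=R\int_\R f(u_R(v))\,dv$.
By \eqref{decay} and the definition of $h_R$, we have $h_R(u)\le C_\delta(2+|u|/R)^{-r}$ on
$\Gamma$. Consequently,
\be\label{dom}
   h_R\le C_\delta,\qquad h_R(u_R(v))\le C_\delta(1+|v|)^{-r},\qquad
   \|h_R\|_1\le C_\delta R.
\ee
Let $a(v):=M_\pm|v|^{-r}$ for $\pm v>\delta$, and $a(v):=0$ for $|v|\le\delta$. If
$|v|\ne\delta$, then \eqref{decay} also gives
\be\label{point}
   \lim_{R\to\infty}h_R(u_R(v)+w)=a(v)\qquad\text{for every }w\in\Gamma.
\ee
Now let the weight $b\in L_1(T)$ be bounded. The operator
\[
   A_{R,v}:=\KK\big(b,h_R(u_R(v)+\cdot)\big)
   =2\pi\sqrt b\ \FF^{-1}\,h_R(u_R(v)+\cdot)\,\FF\,\sqrt b
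\]
is a product of bounded operators, the functions acting by multiplication. By \eqref{dom},
\eqref{point} and dominated convergence, multiplication by $h_R(u_R(v)+\cdot)$ tends strongly
to $a(v)I$ in $L_2(\Gamma)$. Thus the non-negative operators $A_{R,v}$ are uniformly bounded
and tend strongly to multiplication by $2\pi a(v)b$. Polynomials in $A_{R,v}$ then converge
strongly as well. By the Weierstrass theorem, $g(A_{R,v})$ tends strongly to multiplication by
$g(2\pi a(v)b)$.

We substitute $u=u_R(v)$ in \eqref{exact}. Since $0<g\le1$, the resulting integrand is at most
$C_\delta\|b\|_1(1+|v|)^{-r}$, and dominated convergence yields
\be\label{high}
\begin{split}
   \frac{F(b,h_R)}R
   &=\int\limits_\R h_R(u_R(v))\,\big(g(A_{R,v})\sqrt b,\sqrt b\,\big)\,dv\\
   &\longrightarrow\int\limits_\R\int\limits_Ta(v)\,b(t)\,g\big(2\pi a(v)b(t)\big)\,dt\,dv\\
   &=\frac1{2\pi}\int\limits_\R\int\limits_T\ln\big(1+2\pi a(v)b(t)\big)\,dt\,dv=:W_\delta(b).
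\end{split}
\ee

\medskip
{\it Step 4: conclusion.}
Take $b_N:=\min\{q,N\}$. By Lemma \ref{l:sub},
\[
   F(b_N,h_R)\le F(q,R^rm)\le F(b_N,h_R)+\|q-b_N\|_1\|h_R\|_1+F(q,\ell_R).
\]
Divide by $R$ and use \eqref{low}, \eqref{dom} and \eqref{high}. We find that all limit points
of $F(q,R^rm)/R$, as $R\to\infty$, lie between
\[
   W_\delta(b_N)\qquad\text{and}\qquad W_\delta(b_N)+C_\delta\|q-b_N\|_1+\omega(\delta).
\]
Let first $N\to\infty$ and then $\delta\to0$. By monotone convergence and \eqref{euler}, both
bounds tend to
\[
   \frac1{2\pi}\sum_\pm\int\limits_T\int\limits_0^\infty
   \ln\big(1+2\pi M_\pm q(t)v^{-r}\big)\,dv\,dt=rJ\,(2\pi)^{1/r}.\qedhere
\]
\end{proof}

\begin{rem}\label{r:eig}
Lemma \ref{l:main} and Proposition \ref{p:VT} with $\rho=1/r$ show that the positive
eigenvalues of $\KK(q,m)$, in non-increasing order, satisfy
\[
   \lambda_n\sim2\pi\Big(\frac{M_-^{1/r}+M_+^{1/r}}{2\pi}
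   \int\limits_Tq(t)^{1/r}dt\Big)^rn^{-r},\qquad\text{as }n\to\infty.
\]
This recovers {\rm\cite[Lemmas 2.1 and 4.1]{LN}}. (In the periodic case the measure $dt/2\pi$
is used there, which removes the leading factor $2\pi$.) We do not need this fact below.
\end{rem}

\subsection{Gaussian small deviations}

Let $X$ be Gaussian and put $V:=\int_Tq(t)|X(t)|^2dt$. Choose an orthonormal eigenbasis
$(\psi_n)$ of $\KK:=\KK(q,m)$ with eigenvalues $\lambda_n$. The coefficients
$\eta_n:=(\sqrt qX,\psi_n)$ are centered, jointly Gaussian, and
\[
   V=\sum_n|\eta_n|^2,\qquad\E\eta_n\overline{\eta_l}=\lambda_n\mathbf 1_{\{n=l\}}.
\]

\subsubsection{Real processes}

If $X$ is real, we choose the $\psi_n$ real. Then the $\eta_n$ are independent
$N(0,\lambda_n)$ variables, and Lemma \ref{l:main} gives
\be\label{lapl}
   \ln\E e^{-zV}=-\frac12\ln\det(I+2z\KK)\sim-\frac{rJ}2\,(4\pi z)^{1/r}.
\ee
By Proposition \ref{p:dB} with $B=\frac12(4\pi)^{1/r}J$,
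\be\label{sd}
   \ln\P(V\le\eps^2)\sim-\frac{r-1}2\,J^{\frac r{r-1}}
   \Big(\frac{2\pi}{\eps^2}\Big)^{\frac1{r-1}}.
\ee
The spectrum of a real process is symmetric, so $M_-=M_+$. We have proved the following.

\begin{thm}\label{t:real}
Let $X$ be a real centered mean-square continuous stationary Gaussian process which is
$2\pi$-periodic $(T=[0,2\pi])$ or has a spectral density $(T=\R)$. Suppose that
$m(u)\sim M|u|^{-r}$ as $|u|\to\infty$, where $r>1$ and $M>0$. Let $q\ge0$ be summable on $T$
and, if $T=\R$, satisfy \eqref{weight}. Then, as $\eps\to0$,
\[
   \ln\P\Big(\int\limits_Tq(t)|X(t)|^2dt\le\eps^2\Big)
   \sim-\Big(\frac{M^{1/r}}{r\sin(\pi/r)}\int\limits_Tq(t)^{1/r}dt\Big)^{\frac r{r-1}}\,
   \frac{(r-1)(2\pi)^{\frac1{r-1}}}{2\,\eps^{\frac2{r-1}}}\,.
\]
\end{thm}

For example, the Ornstein--Uhlenbeck process with covariance $e^{-|s-t|/2}$ has $r=2$ and
$M=1/2\pi$, and the right-hand side becomes $-\frac18\big(\int_\R\sqrt q\,dt\big)^2\eps^{-2}$.

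\subsubsection{Proper complex processes}

A complex centered process $X$ is {\it proper Gaussian} if its real and imaginary parts are
jointly Gaussian and $\E X(s)X(t)=0$ for all $s,t$. In this case $\E\eta_n\eta_l=0$ for all
$n,l$. Hence the real and imaginary parts of all the $\eta_n$ are independent, those of
$\eta_n$ having variance $\lambda_n/2$. By Lemma \ref{l:main},
\[
   \ln\E e^{-zV}=-\ln\det(I+z\KK)\sim-rJ\,(2\pi z)^{1/r},
\]
and Proposition \ref{p:dB} with $B=(2\pi)^{1/r}J$ gives the second main result.

\begin{thm}\label{t:compl}
Let $X$ be a complex centered mean-square continuous stationary proper Gaussian process which
is $2\pi$-periodic $(T=[0,2\pi])$ or has a spectral density $(T=\R)$. Suppose that
\eqref{decay} holds. Let $q\ge0$ be summable on $T$ and, if $T=\R$, satisfy \eqref{weight}.
Then, as $\eps\to0$,
\[
   \ln\P\Big(\int\limits_Tq(t)|X(t)|^2dt\le\eps^2\Big)
   \sim-\Big(\frac{M_-^{1/r}+M_+^{1/r}}{2r\sin(\pi/r)}
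   \int\limits_Tq(t)^{1/r}dt\Big)^{\frac r{r-1}}\,
   \frac{(r-1)(2\pi)^{\frac1{r-1}}}{\eps^{\frac2{r-1}}}\,.
\]
\end{thm}

In the arXiv version of \cite[Theorem 4.3]{LN}, the integral under the probability is printed
over $[0,2\pi]$; it should be taken over $\R$, as here.

\section{Stationary sequences}
\label{s:seq}

Consider $U_k=\sum_{l\in\Z}a_l\,\xi_{k-l}$, $k\in\Z$, where $(a_l)\in\ell_2(\Z)$ is a non-zero
real sequence and the $\xi_l$ are independent standard normal variables. Put
$\mathfrak a:=\sum_la_le_l\in L_2[0,2\pi]$.

\begin{thm}\label{t:seq}
Let real numbers $d_k$ satisfy $|k|^pd_k\to d_\pm$ as $k\to\pm\infty$, where $p>\frac12$ and
$|d_-|+|d_+|>0$. Then, as $\eps\to0$,
\[
   \ln\P\Big(\sum_{k\in\Z}d_k^2U_k^2\le\eps^2\Big)
   \sim-\Big(\frac{|d_-|^{1/p}+|d_+|^{1/p}}{4p\sin(\frac\pi{2p})}
   \int\limits_0^{2\pi}|\mathfrak a(t)|^{1/p}dt\Big)^{\frac{2p}{2p-1}}\,
   \frac{2p-1}{2\,\eps^{\frac2{2p-1}}}\,.
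\]
\end{thm}

\begin{proof}
In the periodic case of Section \ref{s:proc}, take $m(k):=d_k^2$ and
$q:=|\mathfrak a|^2/2\pi$. Then $r=2p$ and $M_\pm=d_\pm^2$. The real Gaussian vector
$(|d_k|U_k)\in\ell_2(\Z)$ has the covariance matrix
\[
   |d_kd_l|\ \E U_kU_l=\sqrt{m(k)m(l)}\int\limits_0^{2\pi}e^{\i t(l-k)}q(t)\,dt,
\]
which is the matrix of $\TT^*\TT$. Its non-zero eigenvalues are those of $\KK(q,m)$.
Therefore \eqref{lapl}, and with it \eqref{sd}, holds for $V=\sum_kd_k^2U_k^2$. It remains to
insert the value of $J$; the powers of $2\pi$ cancel.
\end{proof}

\appendix
\section{Appendix}

The two classical Tauberian theorems quoted above read as follows.

\begin{prop}[de Bruijn; see {\cite[Theorem 4.12.9]{BGT}} or {\cite[Theorem 1]{Voss}}]
\label{p:dB}
Let $V\ge0$ be a random variable, $r>1$ and $B>0$. If $\ln\E e^{-zV}\sim-rBz^{1/r}$ as
$z\to+\infty$, then
\[
   \ln\P(V\le x)\sim-(r-1)\,B^{\frac r{r-1}}\,x^{-\frac1{r-1}},\qquad\text{as }x\to0_+.
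\]
\end{prop}

\begin{prop}[Valiron \cite{Val}, Titchmarsh \cite{Tit}]\label{p:VT}
Let $(\lambda_n)$ be a positive summable sequence, $0<\rho<1$ and $\Delta>0$. If
\[
   \sum_n\ln(1+z\lambda_n)\sim\frac{\pi\Delta}{\sin(\pi\rho)}\,z^\rho,
   \qquad\text{as }z\to+\infty,
\]
then $\#\{n:\lambda_n\ge1/z\}\sim\Delta z^\rho$ as $z\to+\infty$.
\end{prop}

\end{document}
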